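# Okamoto's symmetry as the half-turn of a hexagon of eigenlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Martello proved that Okamoto's symmetry $w_2$ of the sixth Painlevé equation acts on monodromy matrices by a sequence of nine cluster mutations. He described this sequence as the half-turn of a triangulated hexagon and as the "inside-out" of a fat graph. We give a short, self-contained proof. We realize the vertices of the hexagon as six eigenlines of the monodromy, so that the mutation formula is a single cross-ratio. The half-turn then rescales the off-diagonal entries of a $3\times3$ matrix of pairings, in exactly the way that middle convolution does.

## 1. The theorem

The indices $i,j$ are read modulo 3, and are taken in $\{1,2,3\}$ when compared in size.

### Monodromy

Let $\theta=(\theta_1,\theta_2,\theta_3,\theta_\infty)\in\mathbb C^4$, $\iota_k=e^{\pi\sqrt{-1}\,\theta_k}$ and $a_k=\iota_k+\iota_k^{-1}$. The representation space of Painlevé VI is

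$$\mathcal R(\iota)=\{(M_1,M_2,M_3,M_\infty)\in SL_2(\mathbb C)^4:\ M_1M_2M_3M_\infty=1,\ \operatorname{tr}M_k=a_k\}.$$

The traces $x_i=\operatorname{tr}(M_{i+1}M_{i+2})$ map it to the Fricke cubic

$$x_1x_2x_3+\sum_i(x_i^2-\omega_ix_i)+\omega_4=0,$$

where $\omega_i=a_ia_\infty+a_{i+1}a_{i+2}$ and $\omega_4=\prod_k a_k+\sum_k a_k^2-4$.

Okamoto's symmetry $w_2$ [O] adds $\vartheta=-\frac12\sum_k\theta_k$ to each $\theta_k$. Thus it sends $\iota_k$ to

$$\tilde\iota_k=\kappa\iota_k,\qquad \kappa=e^{\pi\sqrt{-1}\,\vartheta},\qquad \nu:=\kappa^2=(\iota_1\iota_2\iota_3\iota_\infty)^{-1}.$$

Inaba, Iwasaki and Saito [IIS] showed that the corresponding Bäcklund transformation covers the identity of the cubic under the Riemann–Hilbert correspondence. The problem solved in [D] is to lift this identity map to the matrices.

The lift is written in a chart from [DM]. Take $z\in(\mathbb C^*)^3$ with $z_1z_2z_3=\nu^{-1}$. Put $t_i=\iota_i^2$, $s_i=t_i/z_i$, and

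$$
\begin{gathered}
A_1=\begin{pmatrix}0&s_1\\-z_1&1+t_1\end{pmatrix},\qquad
A_2=\begin{pmatrix}1+t_2+s_2&(1+z_2)(1+s_2)\\-s_2&-s_2\end{pmatrix},\\
A_3=\begin{pmatrix}1+t_3+z_3&z_3\\-(1+z_3)(1+s_3)&-z_3\end{pmatrix}.
\end{gathered}\tag{1}
$$

Let $\mathbf M(z,\iota)$ be the quadruple with $M_i=A_i/\iota_i$ and $M_\infty=(M_1M_2M_3)^{-1}$. We follow the conventions of [D, §3], where $z=(Z_{O2},Z_{B2},Z_{G2})$ and $A_i=\widehat M_i$.

### Mutations and triangulations

Consider a quiver without multiple arrows, with weights on its vertices. The *mutation* $\mu_k$ at a vertex $k$ of weight $X$ replaces $X$ by $1/X$. It multiplies the weight of $j$ by

$$\frac{X}{1+X}\ \text{ if } j\to k,\qquad\qquad 1+X\ \text{ if } k\to j.\tag{2}$$

It also adds an arrow $j\to l$ for each path $j\to k\to l$, reverses the arrows at $k$, and cancels 2-cycles. For an ordering $(\alpha,\beta,\gamma)$ of $1,2,3$, set

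$$\mu_{w_2}=\mu_\beta\mu_\gamma\mu_\beta\mu_\gamma\mu_\beta\,\mu_\alpha\mu_\gamma\mu_\beta\mu_\alpha ,$$

with the rightmost factor acting first.

Number the vertices of a regular hexagon $0,\dots,5$ cyclically, and let $\rho:a\mapsto a+3$ be the rotation by $\pi$. A *coloured triangulation* is an ordered triple of distinct noncrossing diagonals. It is *equilateral* if they form a triangle. A *flip* replaces a diagonal by the other diagonal of its quadrilateral, keeping the colour.

In each triangle $abc$, listed in cyclic order, draw arrows $ab\to ca\to bc\to ab$. The arrows between diagonals form the quiver of the triangulation. The reference triangulation $T=(02,24,40)$ has quiver $i+1\to i$ and carries the weights $z$.

### Fat graphs

Glue together the two sides of the hexagon at each odd vertex. The result is a sphere with four punctures: the three odd vertices and the common image of the even ones. The fat graph $\Gamma(S)$ dual to a triangulation $S$ is its dual tree, with the six legs joined in these pairs.

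The graph $\Gamma(T)$ is a three-armed star with a loop at the end of each arm. Arm $i$ has weight $z_i$. Its loop, which comes from the gluing at vertex $2i-1$, has weight $Y_i=t_i^{-1}$. Under a flip, $Y_i$ receives the factors (2) of both glued sides; this is the amalgamation rule used in [D]. The *Casimir* of a face is the product of the weights along its boundary, counted with multiplicity.

### Statement

Put

$$F_i=1+z_i+z_iz_{i+1},\qquad \tilde z_i=\frac{F_i}{z_{i+1}F_{i-1}}.\tag{3}$$

A tilde on any other quantity denotes the substitution $(z,\iota)\mapsto(\tilde z,\tilde\iota)$, made entry by entry in a matrix. Here, as in [D], this is a rational map. We work where $F_1F_2F_3\ne0$, with no restriction on $\theta$.

**Theorem** (Dal Martello).

**(a) Half-turn.** *The mutation map along a sequence of flips depends only on the first and last coloured triangulations. For every ordering $(\alpha,\beta,\gamma)$ and every equilateral $S$, the sequence $\mu_{w_2}$ leads from $S$ to $\rho S$, preserves the quiver, and acts on the weights as an involution. For $S=T$ this involution is $z\mapsto\tilde z$.*

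**(b) Lift.** *The quadruples $\mathbf M(z,\iota)$ and $\mathbf M(\tilde z,\tilde\iota)$ belong to $\mathcal R(\iota)$ and $\mathcal R(\tilde\iota)$, and lie over the same point of the same cubic. Thus the entrywise action of $\mu_{w_2}$ lifts $w_2$. Moreover, if $M_\infty$ is not scalar, $(\tilde A_1,\tilde A_2,\tilde A_3)$ is the middle convolution $MC_\nu(A_1,A_2,A_3)$ written in a suitable basis.*

**(c) Inside-out.** *On fat graphs, $\mu_{w_2}$ takes $\Gamma(T)$ to $\Gamma(\rho T)$, the star with all three arms reversed. Every flip preserves the Casimirs. Every sequence of flips from $T$ to $\rho T$ gives the same final weights: $\tilde z_i$ on the arms and $\tilde z_i/\tilde t_i$ on the glued edges.*

This contains the main theorem in the introduction of [D] and the path-independence theorem of [D, §3.3.2]. Middle convolution [K, DR1] is recalled in §4. It is the link used in [D] to Filipuk's realization of $w_2$ on Fuchsian systems [F].

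### Previous work and what is new

The only earlier proof I know is the one in [D]. It conjugates three $6\times6$ convolution matrices by a specially chosen matrix of rational functions, and finds (3) by comparing entries. The traces are checked by a further computation. The mutation formulas and the Casimirs are computed step by step in tables. Path independence is deduced from the faces of the colourful associahedron, a genus-four complex with 84 vertices.

Three known ideas bear on the proof below.

- Cluster $\mathcal X$-coordinates are cross-ratios of invariant lines, and flips act on them by mutations [FG]; see also [FWZ, Ch. 3]. Lemma 1 is this standard fact for a polygon.
- Boalch [B] studied triples $1+u_if_i$ through the numbers $f_i(u_j)$, and gave a simple proof of the theorem of [IIS]. Dettweiler and Reiter [DR2] related his construction to middle convolution.
- The map (3) is the reflection attached to an oriented cycle in a quiver [GS, ILP, MOT].

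The contribution of this note is the proof. One explicit hexagon of eigenlines gives both the matrices (1) and the map (3). The new step is the rescaling identity of Lemma 2, which yields the invariance of the traces and an explicit isomorphism with the middle convolution. We invert no $6\times6$ matrix, compose no mutation formulas, and use nothing about the associahedron. Apart from the classical Fricke relation, no cited result is used to prove (a)–(c).

## 2. Six eigenlines

Write $[v,w]=\det(v,w)$ for column vectors in $V=\mathbb C^2$. Let

$$p_0=p_3=\binom01,\qquad p_1=\binom{-1}0,\qquad p_2=\binom1{-1}.$$

Then $p_1+p_2+p_3=0$ and $[p_{i-1},p_i]=1$. Define vectors $u_i$ and linear forms $f_i$ by

$$u_i=z_ip_{i-1}-p_i,\qquad f_i(p_{i-1})=s_i,\quad f_i(p_i)=1,\quad f_i(p_{i+1})=-1-s_i .$$

In coordinates, the products $u_if_i$ for $i=1,2,3$ are

$$\binom{1}{z_1}(-1,\ s_1),\qquad \binom{-1-z_2}{1}(-s_2,\ -1-s_2),\qquad \binom{z_3}{-1-z_3}(1+s_3,\ 1).$$

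So the three matrices (1) are given by one cyclic formula:

$$A_i=1+u_if_i,\qquad\text{and in particular}\qquad A_ip_i=z_ip_{i-1}.\tag{4}$$

The pairings $G_{ij}=f_i(u_j)$ are

$$G_{ii}=t_i-1,\qquad G_{i,i+1}=(1+z_{i+1})+s_i,\qquad G_{i+1,i}=-z_i-(1+z_i)s_{i+1}.\tag{5}$$

Hence $A_i$ has eigenvalues $1$ and $t_i$, with $A_iu_i=t_iu_i$. By (4), $A_1A_2A_3\,p_0=\nu^{-1}p_0$, so $M_\infty p_0=\iota_\infty^{-1}p_0$. Therefore

$$\mathbf M(z,\iota)\in\mathcal R(\iota).\tag{6}$$

At the vertices $0,\dots,5$ of the hexagon we place the lines spanned by

$$P(z)=(p_0,\ u_1,\ p_1,\ u_2,\ p_2,\ u_3).$$

The odd vertices are eigenlines of $M_1,M_2,M_3$. The even vertices are eigenlines of $M_\infty$ and of two of its conjugates. The six lines do not depend on $\iota$, and are distinct for generic $z\in(\mathbb C^*)^3$. By bilinearity,

$$[p_{i-1},u_i]=-1,\qquad [u_i,p_i]=z_i,\qquad [u_i,u_{i+1}]=F_i.\tag{7}$$

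## 3. The half-turn: proof of (a)

Let $\mathcal C$ be the three-dimensional variety of six distinct ordered points of $\mathbb P^1$ modulo $PGL_2$. For a configuration in $\mathcal C$, write $[a,b]$ for the determinant of vectors representing the points at vertices $a$ and $b$. Suppose the diagonal $ac$ of a coloured triangulation $S$ lies in the cyclically ordered quadrilateral $abcd$. Give it the weight

$$X_{ac}=\frac{[b,c]\,[a,d]}{[a,b]\,[c,d]}.\tag{8}$$

This cross-ratio is unchanged by $(a,b,c,d)\mapsto(c,d,a,b)$, so it is well defined.

The three weights give a map $X_S:\mathcal C\to(\mathbb C^*)^3$, and this map is birational. Indeed, normalize the three points of one triangle. Each cross-ratio then determines rationally the remaining point of the adjacent triangle.

**Lemma 1.** *If $S'$ is the flip of $S$ in colour $k$, then $\mu_k$ takes the quiver and weights of $S$ to those of $S'$.*

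*Proof.* Let the flip replace $ac$ by $bd$, and put $X=X_{ac}$. By (8), $X_{bd}=1/X$. The Plücker relation gives

$$1+X=\frac{[a,c][b,d]}{[a,b][c,d]}.$$

If $ab$ is a diagonal, the vertex $c$ of its quadrilateral is replaced by $d$. If $bc$ is a diagonal, the vertex $a$ of its quadrilateral is replaced by $d$. Their weights are therefore multiplied, respectively, by

$$\frac{[a,d][b,c]}{[a,c][b,d]}=\frac X{1+X}\qquad\text{and}\qquad\frac{[a,c][b,d]}{[a,b][c,d]}=1+X.$$

By symmetry the same holds for $cd$ and $da$. This is rule (2), since the arrows at $k=ac$ are $ab,cd\to k\to bc,da$.

Quiver mutation reverses these four arrows, cancels $bc\to ab$ and $da\to cd$, and creates $ab\to da$ and $cd\to bc$. The resulting arrows are those of the triangles $abd$ and $bcd$. ∎

It follows that every sequence of flips from $S$ to $S'$ induces the map $X_{S'}\circ X_S^{-1}$. This is path independence.

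Now flip $T$ successively in the colours $1,2,3,1,2,3,2,3,2$:

$$
\begin{aligned}
(02,24,40)&\to(14,24,40)\to(14,13,40)\to(14,13,15)\\
&\to(35,13,15)\to(35,25,15)\to(35,25,02)\\
&\to(35,03,02)\to(35,03,13)\to(35,51,13)=\rho T.
\end{aligned}
$$

The symmetries of the hexagon commute with flips and with $\rho$, and act transitively on the twelve equilateral coloured triangulations. So the same sequence takes every equilateral $S$ to $\rho S$. Renaming the colours gives the same conclusion for every ordering $(\alpha,\beta,\gamma)$.

A rotation preserves the quiver. Also $X_{\rho S}=X_S\circ\rho^*$, where $\rho^*$ exchanges opposite points of a configuration. Hence $\mu_{w_2}$ acts on the weights by the involution $X_S\circ\rho^*\circ X_S^{-1}$.

To compute it for $S=T$, use the configuration $P(z)$. The diagonal of colour $i$ has quadrilateral $(p_{i-1},u_i,p_i,p_{i+1})$ in $T$ and $(u_{i+1},p_{i+1},u_{i-1},u_i)$ in $\rho T$. By (7), the two cross-ratios are

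$$\frac{[u_i,p_i]\,[p_{i-1},p_{i+1}]}{[p_{i-1},u_i]\,[p_i,p_{i+1}]}=z_i,\qquad
\frac{[p_{i+1},u_{i-1}]\,[u_{i+1},u_i]}{[u_{i+1},p_{i+1}]\,[u_{i-1},u_i]}=\frac{F_i}{z_{i+1}F_{i-1}}=\tilde z_i .$$

This proves (a). ∎

In particular, $P(\tilde z)$ is projectively equivalent to $\rho^*P(z)$. The new monodromy has the same six lines as the old one, with the roles of the $u$'s and $p$'s exchanged.

## 4. The lift: proof of (b)

Put

$$\lambda_i=\frac{F_{i-1}}{z_{i-1}F_i},\qquad\text{so that}\qquad \lambda_1\lambda_2\lambda_3=\nu .$$

**Lemma 2.** *We have*

$$\tilde G_{ii}=\nu t_i-1,\qquad \tilde G_{i,i+1}=\lambda_i\,G_{i,i+1},\qquad \tilde G_{i+1,i}=\frac{\nu}{\lambda_i}\,G_{i+1,i}.$$

*Proof.* We have $\tilde t_i=\nu t_i$, and

$$\tilde z_i=\frac{\nu}{\lambda_i}\,z_i,\qquad \tilde s_i=\lambda_is_i,\qquad 1+\tilde z_{i+1}=\lambda_i(1+z_{i+1}).\tag{9}$$

The first equation restates (3), and the second follows from it. The third, multiplied by $z_{i-1}F_i$, reads

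$$z_{i-1}F_i+F_{i+1}=(1+z_{i+1})F_{i-1}.$$

For $i=1$ both sides are $1+z_2+z_3+z_1z_3+z_2z_3+z_1z_2z_3$, and the other cases follow cyclically. Now substitute (9) into (5), using $\lambda_{i-1}\lambda_{i+1}=\nu/\lambda_i$. ∎

### The traces

By (3), $\tilde z_1\tilde z_2\tilde z_3=\nu=\tilde\iota_1\tilde\iota_2\tilde\iota_3\tilde\iota_\infty$. So (6) applies to $(\tilde z,\tilde\iota)$ and gives $\mathbf M(\tilde z,\tilde\iota)\in\mathcal R(\tilde\iota)$.

By (4) and (5),

$$\operatorname{tr}(M_iM_{i+1})=\frac{t_i+t_{i+1}+G_{i,i+1}G_{i+1,i}}{\iota_i\iota_{i+1}}.$$

By Lemma 2, the substitution multiplies both the numerator and the denominator by $\nu$. Hence $\tilde x_i=x_i$ for all $i$.

The coefficient $\omega_1$ is the sum of $m+m^{-1}$ over $m=\iota_1/\iota_\infty,\ \iota_2/\iota_3,\ \iota_1\iota_\infty,\ \iota_2\iota_3$. The substitution fixes the first two of these, and sends each of the last two to the inverse of the other. So $\tilde\omega_1=\omega_1$, and likewise for $\omega_2$ and $\omega_3$. The two cubics share the point $x$, so their constant terms agree too. This proves that $\mu_{w_2}$ lifts $w_2$.

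### The middle convolution

We recall the definition from [DR1]. For $w=(w_1,w_2,w_3)\in V^3$, the operator $N_i$ changes only the component $w_i$, by adding to it

$$r_i(w)=(\nu-1)w_i+\nu\sum_{j\le i}(A_j-1)w_j+\sum_{j>i}(A_j-1)w_j .$$

Let $K=\bigoplus_j\ker(A_j-1)$ and $L=\bigcap_i\ker r_i$. Then $MC_\nu(A_1,A_2,A_3)$ is the triple induced by the $N_i$ on $V^3/(K+L)$.

Set $(c_1,c_2,c_3)=(F_3/z_3,\ F_1,\ z_1F_2)$, so that $(\lambda_1,\lambda_2,\lambda_3)=(c_1/c_2,\ c_2/c_3,\ \nu c_3/c_1)$. Define

$$\Phi:V^3\to V,\qquad \Phi(w)=\sum_j c_j\,f_j(w_j)\,\tilde u_j .$$

*Step 1: $\Phi N_i=\tilde A_i\Phi$.* By (4), $f_i(r_i(w))=\sum_jH_{ij}f_j(w_j)$, where

$$H_{ii}=\nu t_i-1,\qquad H_{ij}=G_{ij}\ \ (i<j),\qquad H_{ij}=\nu G_{ij}\ \ (i>j).$$

Lemma 2 says exactly that $c_iH_{ij}=\tilde G_{ij}c_j$ for all $i,j$. Hence

$$\Phi(N_iw-w)=\tilde u_i\sum_jc_iH_{ij}f_j(w_j)=\tilde u_i\sum_j\tilde G_{ij}c_jf_j(w_j)=(\tilde A_i-1)\Phi(w).$$

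*Step 2: $\Phi$ is onto.* By (7) and (9),

$$[\tilde u_i,\tilde u_{i+1}]=1+\tilde z_i(1+\tilde z_{i+1})=1+\nu z_i(1+z_{i+1})=\nu z_iF_{i+1}\neq0.\tag{10}$$

So the $\tilde u_j$ span $V$, and $\dim\ker\Phi=4$.

*Step 3: $\ker\Phi=K+L$.* The kernel contains the three-dimensional space $K=\bigoplus_j\ker f_j$. Consider

$$\ell=(A_2A_3p_3,\ A_3p_3,\ p_3)=(z_2z_3p_1,\ z_3p_2,\ p_3)\notin K .$$

By (10) and Cramer's rule,

$$\nu\,\Phi(\ell)=[\tilde u_2,\tilde u_3]\tilde u_1+[\tilde u_3,\tilde u_1]\tilde u_2+[\tilde u_1,\tilde u_2]\tilde u_3=0 .$$

Thus $\ker\Phi=K\oplus\mathbb C\ell$. On the other hand, the definition of $r_i$ gives

$$r_i(w)-r_{i+1}(w)=(\nu-1)(w_i-A_{i+1}w_{i+1})\quad(i=1,2),$$

$$r_3(A_2A_3v,\ A_3v,\ v)=(\nu A_1A_2A_3-1)v .$$

So $\ell\in L$. If $\nu\ne1$, these formulas give $L=\mathbb C\ell$, because the nonscalar matrix $\nu A_1A_2A_3=(\iota_\infty M_\infty)^{-1}$ fixes only the multiples of $p_3$. If $\nu=1$, then $L$ is the kernel of $w\mapsto\sum_jf_j(w_j)u_j$. It contains $K$, and has dimension 4 by (7). In both cases $K+L=K\oplus\mathbb C\ell$.

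Therefore $\Phi$ induces an isomorphism $V^3/(K+L)\to V$ carrying each $N_i$ to $\tilde A_i$. This proves (b). ∎

## 5. The inside-out: proof of (c)

A flip of a diagonal is dual to a flip of the corresponding edge of the fat graph. It takes place inside the hexagon and leaves the gluing unchanged. So by (a), $\mu_{w_2}$ takes $\Gamma(T)$ to $\Gamma(\rho T)$.

In $\Gamma(T)$, arm $i$ points at the odd vertex $2i-1$, and its two legs close up into a loop. In $\Gamma(\rho T)$ it points at the opposite vertex, and its legs are joined to legs of the other two arms. This reversal of the star is the inside-out.

Write each $Y_i$, in any way, as a product of weights on the two glued sides, and let these weights change by (2). Let $C_a$ be the product of the weights of all sides and diagonals at the vertex $a$. The four Casimirs are then $C_1$, $C_3$, $C_5$ and $C_0C_2C_4$.

Flip a diagonal $ac$ of weight $X$ in the quadrilateral $abcd$. At each of the four corners, the two sides of the quadrilateral together gain the factor

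$$\frac X{1+X}\cdot(1+X)=X .$$

The corners $a$ and $c$ lose a diagonal of weight $X$. The corners $b$ and $d$ gain a diagonal of weight $1/X$. So every $C_a$ is unchanged, and the Casimirs are preserved.

After any sequence of flips from $T$ to $\rho T$, the diagonals have weights $\tilde z$ by (a). Those at the vertex $2i-1$ have colours $i\pm1$. Hence the final weight $Y_i'$ of the glued edge satisfies

$$Y_i'\,\tilde z_{i-1}\tilde z_{i+1}=C_{2i-1}=t_i^{-1}.$$

Since $\tilde z_1\tilde z_2\tilde z_3=\nu$, this gives $Y_i'=\tilde z_i/\tilde t_i$. This proves (c) and completes the proof of the theorem. ∎

## 6. The domain of the lift

In [D], the fact that (1) parametrizes monodromy representations is taken from Teichmüller theory. Formula (4) gives a direct argument.

**Proposition.** *Let $\mathbf M\in\mathcal R(\iota)$ satisfy $x_i\ne m+m^{-1}$ for $m=\iota_i^{\pm1}\iota_\infty$ and $i=1,2,3$. Then $M_\infty$ is not scalar, and $\mathbf M=g\,\mathbf M(z,\iota)\,g^{-1}$ for a unique $z$ and a unique $g\in PGL_2(\mathbb C)$.*

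*Proof.* The products of the three pairs

$$(M_1,M_\infty),\qquad (M_2,\ M_3M_\infty M_3^{-1}),\qquad (M_3,M_\infty)$$

have traces $x_1,x_2,x_3$. By hypothesis, then, no pair has a common eigenvector. In particular $M_\infty$ is not scalar. Let $v$ span its $\iota_\infty^{-1}$-eigenline. The lines of $v$, $M_2M_3v$ and $M_3v$ are distinct, since a coincidence would give one of the pairs a common eigenvector.

By (4), $g$ must be the unique element of $PGL_2$ that takes the lines of $p_0,p_1,p_2$ to these three lines. With this choice, $\iota_ig^{-1}M_ig$ sends $p_i$ to $z_ip_{i-1}$ for unique scalars $z_i$, whose product is $\nu^{-1}$. It also has eigenvalues $1$ and $t_i$. By Cayley–Hamilton these two properties determine the matrix, so it equals $A_i$. ∎

Thus, for every $\iota$, the chart contains up to conjugation all representations outside six plane sections of the cubic. On these representations, the formula

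$$g\,\mathbf M(z,\iota)\,g^{-1}\longmapsto g\,\mathbf M(\tilde z,\tilde\iota)\,g^{-1}\qquad(F_1F_2F_3\neq0)$$

defines the lift on the unquotiented space, equivariantly under conjugation.

The chart necessarily omits some irreducible representations. In it, the eigenvector $p_0$ of $M_\infty$ is an eigenvector of neither $M_1$ nor $M_3$. This excludes every cyclic rotation of a quadruple $(B,B^{-1},C,C^{-1})$.
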